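\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title[Eigenproblem for arbitrary matrices]{Eigenproblem for arbitrary matrices:
hypergeometric series and their exact convergence domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We expand an eigenvalue of an arbitrary $d\times d$ matrix, and any monomial in
the eigenvalue and the components of its eigenvector, about a diagonal matrix
with distinct entries. The result is a single Horn-type hypergeometric series
with explicit coefficients. For Jacobi matrices it has $2d-3$ summation indices,
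and it replaces the sum of up to about $d^2/2$ series in $3d-5$ variables found
by Kuznetsov and Sklyanin.

For irreducible matrices we determine exactly where the expansions converge,
boundary points included. The hypergeometric series converges absolutely if and
only if a diagonal similarity isolates the relevant Gershgorin disc, tangency
being allowed. The Taylor (Rayleigh--Schr\"odinger) series in the entries of the
perturbation converges absolutely if and only if the relevant component of the
open minimal Gershgorin set contains no second diagonal entry. We also find the
convergence domain of the series of Kuznetsov and Sklyanin, which they left open.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}
\noindent
Roots of algebraic equations can be expanded in hypergeometric series of the
coefficients; see \cite{Bir} for the classical theory and \cite{Stu} for a modern
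account. Kuznetsov and Sklyanin \cite{KS} obtained such expansions for the
spectral problem of a tridiagonal (Jacobi) matrix of order $d$. They expressed
every monomial in the components of the $j$th eigenvector through $2j(d-j+1)-d$
instances of a Horn-type series $\Phi$. In general $\Phi$ has $3d-5$ variables,
of which only $2d-3$ are independent functions of the matrix. Its convergence was
established only in an unspecified neighbourhood of the origin.

The aim of this paper is to remove the restriction to Jacobi matrices, to reduce
the answer to one series, and to find exactly where it converges.

Let $d=n+1\ge2$, let the indices run over $0,\ldots,n$, and consider
\begin{equation}
 M=A+B,\qquad A=\diag(a_0,\ldots,a_n),\qquad B=(b_{ij}).
\end{equation}
The $a_i$ are distinct complex numbers, and after a shift $a_0=0$. The
perturbation $B$ is any complex matrix; its diagonal need not vanish. For small
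$B$ exactly one eigenvalue $\la$ lies near $0$, and we normalise its eigenvector
by
\begin{equation}\label{eig}
 Mv=\la v,\qquad v_0=1.
\end{equation}
A monomial in $\la,v_1,\ldots,v_n$ has two natural expansions. The
\emph{hypergeometric series} is its expansion in all the $b_{ij}$ and $1/a_i$.
The \emph{Taylor series} is its expansion in the $b_{ij}$ alone, with $A$ fixed.
The second is obtained from the first by collecting terms, and may converge on a
larger set.

Theorem \ref{th:series} gives the coefficients for every $B$. Theorems
\ref{th:horn} and \ref{th:taylor}, our main results, give necessary and
sufficient conditions for the absolute convergence of the two expansions. Theorem
\ref{th:radius} gives the exact worst-case radius of convergence of the usual
perturbation series for $A+\eps B$ when $A$ and the moduli $|b_{ij}|$ are
prescribed.

Several lines of earlier work are close to ours. All-order formulae for
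perturbation coefficients in terms of products of operators are classical
\cite{Kato,SH}. Series whose coefficients are products of factorials times a
determinant are known for reduced systems of algebraic equations \cite{KuSt,AKK}
and in the enumeration of multitype forests \cite{CL}. Our treatment of the
Jacobian is the device that produces those formulae. Convergence domains of
general $\mathcal A$-hypergeometric series have been described through amoebas of
principal $\mathcal A$-determinants \cite{NPT}. For matrices, the standard result
is Kato's sufficient condition $2\|B\|<\min_{i\ne0}|a_i|$ \cite[Ch.~II, \S3]{Kato}.
See \cite{KSZ} for a sufficient condition for a related iteration, and
\cite{ADM} for upper bounds on the radius for certain tridiagonal families.

The sets that enter our criteria are due to Varga, who studied the isolation of a
Gershgorin disc by diagonal similarities \cite{V64} and introduced minimal
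Gershgorin sets \cite{V65}. The matrices \eqref{Bz} below come from his proof
that these sets are filled by eigenvalues. The idea that a multiple eigenvalue
appears where two components of an inclusion set meet is due, for pseudospectra,
to Alam and Bora \cite{AB}. To our knowledge, Varga's sets have not previously
been shown to characterise the convergence of perturbation series.

As in \cite{KS}, the coefficients come from the Lagrange--Good formula
\cite{Good,Ges}. We use multi-index notation, and write $[\eta^\nu]F$ for the
coefficient of $\eta^\nu$ in $F$.

\begin{theo}[Lagrange--Good]\label{th:good}
Let $\chi,\varphi_0,\ldots,\varphi_n$ be formal power series in
$\eta=(\eta_0,\ldots,\eta_n)$ over a field of characteristic zero, with all
$\varphi_i(0)\ne0$. The equations $\eta_i=\xi_i\varphi_i(\eta)$ have a unique
formal solution $\eta(\xi)$, and
\begin{equation}\label{good}
 [\xi^\nu]\,\chi(\eta(\xi))=[\eta^\nu]\,\chi\,\varphi^\nu J,\qquad
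 J=\det\Bigl(\delta_{ij}-\frac{\eta_j}{\varphi_i}
 \frac{\partial\varphi_i}{\partial\eta_j}\Bigr).
\end{equation}
In one variable,
$[\xi^s]\chi(\eta(\xi))=\frac1s[\eta^{s-1}]\chi'\varphi^s$ for $s\ge1$.
\end{theo}

We also use the Perron--Frobenius theorem \cite[Ch.~8]{HJ}. The spectral radius
of an irreducible nonnegative matrix is a positive, algebraically simple
eigenvalue with a positive eigenvector, and it exceeds the spectral radius of
every proper principal submatrix.

Section \ref{lagrange} puts the eigenproblem into Lagrange form, section
\ref{jacobian} deals with the Jacobian, and section \ref{hyper} gives the series.
The convergence theorems are proved in section \ref{conv}. In section
\ref{jacobi} we return to Jacobi matrices. There we allow complex exponents, find
the convergence domain of $\Phi$, and obtain a sharp bound that does not depend
on $d$. Examples and a discussion close the paper.

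\section{Lagrange equations}\label{lagrange}
\noindent
We keep the eigenvalue among the unknowns and set $\eta=(\la,v_1,\ldots,v_n)$.
Then \eqref{eig} reads $\eta_i=\varphi_i(\eta)$, where
\begin{equation}\label{phi}
 \varphi_0=\ell_0,\qquad \varphi_i=\frac{\ell_i}{\eta_0-a_i}\quad(i\ge1),\qquad
 \ell_i=b_{i0}+\sum_{j=1}^n b_{ij}\eta_j .
\end{equation}
Each $\varphi_i$ is linear in the $i$th row of $B$. Hence there is a unique
formal solution without constant term, and the $s$th iterate of $\varphi$,
started at $0$, agrees with it up to degree $s$ in $B$. Its coefficients are
polynomials in the $1/a_i$.

Multiplying the $i$th row of $B$ by $\xi_i$ turns the equations into
$\eta_i=\xi_i\varphi_i(\eta)$. Treat all the $b_{ij}$ as indeterminates, so that
$\varphi_i(0)\ne0$. Then \eqref{good} computes the part of $\chi(\eta)$ that has
degree $\nu_i$ in the $i$th row, for each $i$. Any of the entries can be set to
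zero afterwards.

For $\omega\in[0,\infty]^d$, with the convention $0\cdot\infty=0$, put
$\hat\ell_i=|b_{i0}|+\sum_{j\ge1}|b_{ij}|\omega_j$ and
\begin{equation}\label{phihat}
 \hat\varphi_0(\omega)=\hat\ell_0,\qquad
 \hat\varphi_i(\omega)=\hat\ell_i\sum_{m\ge0}\frac{\omega_0^m}{|a_i|^{m+1}}
 \quad(i\ge1).
\end{equation}
Let $\hat\eta=(\hat\la,\hat v_1,\ldots,\hat v_n)\in[0,\infty]^d$ consist of the
sums of the moduli of the terms in the hypergeometric series of
$\la,v_1,\ldots,v_n$.

\begin{prop}\label{pr:major}
For $k\in\Z_{\ge0}^d$, the sum of the moduli of the terms in the hypergeometric
series of $\eta^k$ is $\hat\eta^k$. Moreover $\hat\eta=\hat\varphi(\hat\eta)$,
and $\hat\eta\le\omega$ whenever $\hat\varphi(\omega)\le\omega$.
\end{prop}

\begin{proof}
Change the sign of the rows $1,\ldots,n$ of $B$. For $i\ge1$ the function
$\varphi_i$ becomes $\ell_i\sum_m\eta_0^ma_i^{-m-1}$. Now all iterates of
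$\varphi$, and hence the solution, have nonnegative coefficients as series in
$b_{ij}$ and $1/a_i$. No cancellation occurs in products or substitutions, which
gives the first two assertions. If $\hat\varphi(\omega)\le\omega$, then by
monotonicity every iterate of $\hat\varphi$ started at $0$ is at most $\omega$.
The $s$th iterate includes the moduli of all terms of $\eta$ of degree at most
$s$ in $B$. Letting $s\to\infty$ gives $\hat\eta\le\omega$.
\end{proof}

\section{Jacobian}\label{jacobian}
\noindent
There is no need to expand $J$ as a function of $\eta$. It can be absorbed into
the powers $\varphi_i^{\nu_i}$, leaving a determinant of integers.

\begin{prop}\label{pr:jac}
Let $k,\nu\in\Z_{\ge0}^d$ and $S=\{i:\nu_i>0\}$, and write
$\varphi_i^{\nu_i}=\sum_ec_i(e)\eta^e$. Then
\begin{equation}\label{jac}
 [\eta^\nu]\,\eta^k\varphi^\nu J=
 \sum\ \det(\nu_i\delta_{ij}-e_{ij})_{i,j\in S}\ \prod_{i\in S}\frac{c_i(e_i)}{\nu_i}.
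\end{equation}
The sum is over all families of vectors $e_i=(e_{i0},\ldots,e_{in})\ge0$,
$i\in S$, such that $k+\sum_{i\in S}e_i=\nu$. The empty determinant is $1$.
\end{prop}

\begin{proof}
If $j\notin S$, we may set $\eta_j=0$ when extracting the coefficient. Column $j$
of the matrix in \eqref{good} then becomes a unit column, so $J$ reduces to its
principal minor on $S$. Multiply row $i$ of this minor by $\varphi_i^{\nu_i}$.
Its entries become
\[
 \Bigl(\delta_{ij}-\frac{\eta_j}{\nu_i}\frac{\partial}{\partial\eta_j}\Bigr)
 \varphi_i^{\nu_i}
 =\sum_{e_i}\frac{c_i(e_i)}{\nu_i}\,\eta^{e_i}\,(\nu_i\delta_{ij}-e_{ij}).
\]
Linearity of the determinant in each row gives \eqref{jac}.
\end{proof}

\section{Hypergeometric series}\label{hyper}
\noindent
Fix $k\in\Z_{\ge0}^d$. Let $N=(N_{ij})$ be a $d\times d$ array and
$m=(m_1,\ldots,m_n)$ a vector, both of nonnegative integers. Put $m_0=0$,
$|m|=\sum m_i$ and
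\[
 \nu_i=\sum_{j=0}^nN_{ij},\qquad S=\{i:\nu_i>0\},\qquad
 e_{i0}=m_i,\qquad e_{ij}=N_{ij}\quad(j\ge1).
\]
Call $(N,m)$ \emph{admissible} if $m_i=0$ for $i\notin S$ and
\begin{equation}\label{adm}
 \nu_0=k_0+|m|,\qquad \nu_j=k_j+\sum_{i=0}^nN_{ij}\quad(j\ge1).
\end{equation}
For an admissible pair set $\Delta=\det(\nu_i\delta_{ij}-e_{ij})_{i,j\in S}$.

\begin{theo}\label{th:series}
For every matrix $B$, as formal series,
\begin{equation}\label{series}
 \la^{k_0}v_1^{k_1}\cdots v_n^{k_n}
 =\sum_{(N,m)\ \mathrm{admissible}}
 \Delta\,\frac{\prod_{i\in S}(\nu_i+m_i-1)!}{\prod_{i,j}N_{ij}!\,\prod_im_i!}\,
 \prod_{i,j}b_{ij}^{N_{ij}}\prod_{i=1}^n\frac{(-1)^{\nu_i}}{a_i^{\nu_i+m_i}} .
\end{equation}
\end{theo}

\begin{proof}
Apply \eqref{good} with $\chi=\eta^k$, and then \eqref{jac}. For $i\in S$,
$i\ge1$, the multinomial and binomial theorems give
\[
 \frac{\varphi_i^{\nu_i}}{\nu_i}
 =\sum_{N_{i0}+\cdots+N_{in}=\nu_i}\ \sum_{m_i\ge0}
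 \frac{(\nu_i+m_i-1)!}{m_i!\prod_jN_{ij}!}\,
 \frac{(-1)^{\nu_i}}{a_i^{\nu_i+m_i}}\,
 \eta_0^{m_i}\prod_{j\ge0}b_{ij}^{N_{ij}}\prod_{j\ge1}\eta_j^{N_{ij}} .
\]
For $i=0$ the same formula holds with $m_0=0$ and without the factor
$(-1)^{\nu_i}a_i^{-\nu_i-m_i}$. The exponent of $\eta$ in the general term is
$e_i$, and the condition $k+\sum e_i=\nu$ is \eqref{adm}. Summing over $\nu$
gives \eqref{series}.
\end{proof}

Distinct pairs $(N,m)$ give distinct monomials in \eqref{series}. For a given
$S$, the coefficient is a polynomial in the indices times a quotient of
factorials of affine functions of them, so the series is of Horn type. The Taylor
coefficient of $b^N$ is the finite sum over $|m|=\nu_0-k_0$.

For a power $\la^l$, $l\ge1$, the determinant does not depend on $m$. Indeed, by
\eqref{adm} its column sums are $l,0,\ldots,0$, so
\begin{equation}\label{tau}
 \Delta=l\,\det(\nu_i\delta_{ij}-N_{ij})_{i,j\in S\setminus\{0\}} .
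\end{equation}
By the matrix-tree theorem, the last determinant counts the spanning trees
directed towards $0$ in the multigraph on $S$ with $N_{ij}$ arrows from $i$ to
$j$.

\section{Convergence domains}\label{conv}
\noindent
In this section $B$ is irreducible: the directed graph with an arrow $i\to j$
whenever $b_{ij}\ne0$ is strongly connected. For the eigenvalue this is no loss
of generality, since $\la$ depends only on the irreducible diagonal block
containing the index $0$. If the series for all the $\eta_i$ converge absolutely,
their sums satisfy \eqref{eig}, because these equations are polynomial.

For a vector $w>0$ put $R_i(w)=\sum_j|b_{ij}|w_j/w_i$. When $B$ has zero
diagonal, these are the radii of the Gershgorin discs of
$\diag(w)^{-1}M\diag(w)$.

\begin{theo}\label{th:horn}
The following are equivalent.
\begin{itemize}
\item[(a)] The series \eqref{series} converges absolutely for some $k\ne0$.
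\item[(b)] It converges absolutely for every $k$.
\item[(c)] There is a vector $w>0$ such that $R_0(w)+R_i(w)\le|a_i|$ for
$i=1,\ldots,n$.
\end{itemize}
\end{theo}

\begin{proof}
Put $\hat v_0=1$. Proposition \ref{pr:major} gives
\begin{equation}\label{prop}
 \hat\la\ge|b_{0j}|\hat v_j,\qquad |a_i|\hat v_i\ge|b_{ij}|\hat v_j\quad(i\ge1).
\end{equation}
Following paths that end at $0$, we see that all the $\hat\eta_i$ are positive.

Assume (a). Then some $\hat\eta_i$ is finite. If $i\ge1$, the geometric series in
\eqref{phihat} must converge, so $\hat\la$ is finite in any case. Following paths
that start at $0$ in \eqref{prop}, we find that every $\hat v_i$ is finite. This
proves (b). The equation $\hat\eta=\hat\varphi(\hat\eta)$ now says that
$R_0(\hat v)=\hat\la$ and $R_i(\hat v)=|a_i|-\hat\la$, which proves (c).

Assume (c), and scale $w$ so that $w_0=1$. Since $R_i(w)>0$, we have
$R_0(w)<|a_i|$. The finite vector $\omega=(R_0(w),w_1,\ldots,w_n)$ therefore
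satisfies $\hat\varphi(\omega)\le\omega$. Hence $\hat\eta\le\omega$, which gives
(b). Finally, (b) implies (a).
\end{proof}

We turn to the Taylor series. Write $|B|=(|b_{ij}|)$. For $z$ different from all
the $a_i$, let
\[
 H(z)=\Bigl(\frac{|b_{ij}|}{|z-a_i|}\Bigr)_{i,j=0}^n,\qquad
 \rho(z)=\text{the spectral radius of }H(z).
\]
The function $\rho$ is positive and real-analytic, because the Perron root is
simple. It tends to $0$ at infinity. It tends to $\infty$ at each $a_i$, because
$i$ lies on a cycle and $\rho$ is at least the geometric mean of the entries of
$H$ along that cycle. We put $\rho(a_i)=\infty$.

Let $U=\{z:\rho(z)>1\}$, and let $U_0$ be the connected component of $U$
containing $0$. When $B$ has zero diagonal, $\{\rho\ge1\}$ is the minimal
Gershgorin set of $M$ \cite{V65}; we call $U$ the open minimal Gershgorin set.
Define
\begin{equation}\label{rhostar}
 \rho_*=\sup_{c}\ \min_{z\in c}\rho(z),
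\end{equation}
where $c$ runs over all paths in $\C$ from $0$ to one of $a_1,\ldots,a_n$. Then
$0<\rho_*<\infty$, and multiplying $B$ by $t$ multiplies $\rho_*$ by $|t|$. Also,
$\rho_*\le1$ holds exactly when $U_0$ contains none of $a_1,\ldots,a_n$.

\begin{theo}\label{th:taylor}
The following are equivalent.
\begin{itemize}
\item[(a)] The Taylor series of $\la$ converges absolutely at $B$.
\item[(b)] The Taylor series of every monomial $\eta^k$, $k\ge0$, converges
absolutely at $B$.
\item[(c)] The component $U_0$ contains none of $a_1,\ldots,a_n$, that is,
$\rho_*\le1$.
\end{itemize}
\end{theo}

Under (c), the component $U_0$ may still touch other components of $U$. Two
lemmas deal with this. Put
\[
 D(r)=\det\bigl(\diag(r_0,\ldots,r_n)-|B|\bigr),\qquad
 \pi_i(r)=r_i\,\partial D/\partial r_i .
\]

\begin{lem}\label{lem:crit}
Let $\rho(z)=1$ and $r_i=|z-a_i|$. Then $D(r)=0$ and $\sum_i\pi_i(r)\ne0$, and
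$z$ is a critical point of $\rho$ if and only if
\begin{equation}\label{crit}
 \sum_i\frac{\pi_i(r)}{z-a_i}=0 .
\end{equation}
There are only finitely many critical points with $\rho=1$.
\end{lem}

\begin{proof}
We have $D(tr)=\det(t-H(z))\prod r_i$. This has a simple zero at $t=\rho(z)$,
which gives the first two claims. Applying $\partial/\partial z$ to the identity
$D(\rho(z)r(z))=0$ gives, at a point where $\rho=1$,
\[
 \sum_i\pi_i(r)\Bigl(\frac{\partial\rho}{\partial z}+\frac1{2(z-a_i)}\Bigr)=0 .
\]
Since $\rho$ is real, this proves the criterion \eqref{crit}.

Let $Z$ be the set of all $(z,\zeta,r)\in\C^{d+2}$ such that
\[
 r_i^2=(z-a_i)(\zeta-\bar a_i)\ne0\ \ \text{for all }i,\quad D(r)=0,\quad
 \sum_i\frac{\pi_i(r)}{z-a_i}=\sum_i\frac{\pi_i(r)}{\zeta-\bar a_i}=0 .
\]
Each critical point with $\rho=1$ gives a point of $Z$ with $\zeta=\bar z$. A
bounded constructible subset of a complex affine space is finite, so it suffices
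to show that $Z$ is bounded.

Suppose that $z\to\infty$ along a sequence in $Z$; the case $\zeta\to\infty$ is
symmetric. A strictly diagonally dominant matrix is nonsingular, so $D(r)=0$
forces $\min_i|r_i|$ to be bounded. On a subsequence, one fixed $r_j$ is bounded.
Then $\zeta\to\bar a_j$, and $r_i\to\infty$ for $i\ne j$ because the $a_i$ are
distinct. Put $\Pi=\prod_{i\ne j}r_i$. The polynomial $D$ has degree one in each
variable and leading monomial $\prod r_i$. Hence every $\pi_i/\Pi$ is bounded,
and $\Pi^{-1}\partial D/\partial r_j\to1$. In the sum
$\Pi^{-1}\sum_i\pi_i/(\zeta-\bar a_i)$, the terms with $i\ne j$ are therefore
bounded. The remaining term is
\[
 (1+o(1))\frac{r_j}{\zeta-\bar a_j}=(1+o(1))\frac{z-a_j}{r_j}\longrightarrow\infty .
\]
So the sum cannot vanish, a contradiction.
\end{proof}

The next lemma uses standard facts about semialgebraic sets \cite[Chs.~2 and
9]{BCR}. Their components, boundaries and distance functions are semialgebraic,
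and compact ones can be triangulated semialgebraically. A continuous
semialgebraic function of one variable is bounded below in modulus, near an
isolated zero, by a positive constant times a power of the distance to that zero.

\begin{lem}\label{lem:contour}
Suppose $\rho_*\le1$. There is a cycle $\gamma$, made of finitely many bounded
semialgebraic arcs, which winds once around $0$ and zero times around each of
$a_1,\ldots,a_n$. On it $\rho\le1$, with equality at only finitely many points.
\end{lem}

\begin{proof}
Choose $L$ with $\{\rho\ge1\}\subset\{|z|<L\}$, and put
\[
 Y=(U\setminus U_0)\cup\{|z|>L\},\qquad V=\{z:\dist(z,U_0)<\dist(z,Y)\}.
\]
The sets $U_0$ and $Y$ are open, disjoint and semialgebraic. So $V$ is a bounded
open semialgebraic set, $U_0\subset V$, and $\overline V\cap Y=\emptyset$. In
particular $0\in V$, the other $a_j$ lie outside $\overline V$, and $\rho\le1$ on
$\partial V$.

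Let $z\in\partial V$ with $\rho(z)=1$. If $z$ were not critical, a small
neighbourhood of $z$ would meet $U$ in a connected set having $z$ in its closure.
Then exactly one of $\dist(z,U_0)$ and $\dist(z,Y)$ would vanish, whereas these
distances agree on $\partial V$. So $z$ is critical, and Lemma \ref{lem:crit}
leaves only finitely many such points.

Triangulate $\overline V$ compatibly with $V$, and let $\gamma$ be the sum of the
boundaries of the positively oriented triangles. The edges lying in $V$ cancel,
so $\gamma$ is supported in $\partial V$. It has the required winding numbers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:taylor}]
Clearly (b) implies (a).

\emph{(a) implies (c).} Consider the polydisc of matrices whose entries are at
most $|b_{ij}|$ in modulus; the entries with $b_{ij}=0$ are kept at zero. By (a),
the sum of the series is holomorphic in the interior of this polydisc and
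continuous on its closure. We denote the sum by $\la(\cdot)$. For $z$ different
from all the $a_i$, define
\begin{equation}\label{Bz}
 B(z)=\frac1{\rho(z)}\bigl(\theta_i(z)\,|b_{ij}|\bigr)_{i,j=0}^n,\qquad
 \theta_i(z)=\frac{z-a_i}{|z-a_i|}.
\end{equation}
This matrix is real-analytic in $z$, lies in the open polydisc when $z\in U$, and
tends to $0$ as $z$ tends to any $a_i$. Since
$(z-A)^{-1}B(z)=H(z)/\rho(z)$ has the eigenvalue $1$, the number $z$ is an
eigenvalue of $A+B(z)$.

When $z$ is close to $0$, the matrix $B(z)$ is small, so $\la(B(z))$ is the only
eigenvalue of $A+B(z)$ near $0$. Hence
\begin{equation}\label{section}
 \la(B(z))=z
\end{equation}
in a punctured neighbourhood of $0$. Both sides are real-analytic on the
connected open set $U_0\setminus\{a_0,\ldots,a_n\}$, so \eqref{section} holds on
all of it. If $U_0$ contained some $a_j\ne0$, letting $z\to a_j$ would give
$0=a_j$. This proves (c).

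\emph{(c) implies (b).} A subscript $\circ$ means that row and column $0$ are
deleted. Define
\[
 y(z)=(z-A_\circ-B_\circ)^{-1}(b_{i0})_{i=1}^n,\qquad
 \sigma(z)=b_{00}+\sum_{j\ge1}b_{0j}y_j(z),\qquad
 F(z)=z^{k_0}\prod_{j\ge1}y_j(z)^{k_j}.
\]
We regard these as formal series in the entries of $B$. Their coefficients are
rational functions of $z$ with poles only at $a_1,\ldots,a_n$. The eigenproblem
says that $v_j=y_j(\la)$ and $\la=\sigma(\la)$. By the one-variable Lagrange
formula,
\begin{equation}\label{res}
 \eta^k=F(\la)=\Res_{z=0}\Bigl(\frac{F(z)}z
 +\sum_{s\ge1}\frac{F'(z)}s\Bigl(\frac{\sigma(z)}z\Bigr)^s\Bigr).
\end{equation}
Only finitely many $s$ contribute to a given monomial $b^N$. Its coefficient is
thus the residue of a rational function with poles only at $a_0,\ldots,a_n$. We
compute this residue by integrating over the cycle $\gamma$ of Lemma
\ref{lem:contour}.

For a series $G=\sum_NG_N(z)b^N$ put $\|G\|=\sum_N|G_N(z)|\,|b^N|$, evaluated at
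the given $B$. This is subadditive and submultiplicative. On $\gamma$ the
spectral radius of $H_\circ$ is less than $\rho\le1$. Hence
$(1-H_\circ)^{-1}=\sum_sH_\circ^s$ is bounded on $\gamma$, by continuity and
compactness. Expanding $y$ and $y'=-(z-A_\circ-B_\circ)^{-1}y$ in Neumann series
gives, componentwise,
\[
 \|y\|\le\hat y:=(1-H_\circ)^{-1}(H_{i0})_{i=1}^n,\qquad
 \|y'\|\le(1-H_\circ)^{-1}\diag(|z-a_i|^{-1})_{i=1}^n\,\hat y .
\]
So $\|F/z\|$ and $\|F'\|$ are bounded on $\gamma$. By the Schur complement
formula,
\[
 \|\sigma/z\|\le H_{00}+\sum_{j\ge1}H_{0j}\hat y_j=1-f,\qquad
 f=\frac{\det(1-H)}{\det(1-H_\circ)} .
\]
On $\gamma$ we have $0\le f\le1$, and $f=0$ only where $\rho=1$. By \eqref{res},
the sum of the moduli of the terms of the Taylor series of $\eta^k$ is at most
\[
 \mathrm{const}\int_\gamma\Bigl(1+\sum_{s\ge1}\frac{(1-f)^s}s\Bigr)|dz|
 =\mathrm{const}\int_\gamma(1-\log f)\,|dz| .
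\]
Split $\gamma$ into finitely many arcs, each a graph of slope at most one over a
coordinate axis. On each arc, $f$ is a continuous semialgebraic function of that
coordinate with finitely many zeros. So $\log f$ has at worst logarithmic
singularities, and the integral is finite.
\end{proof}

The same number $\rho_*$ governs the series in a single coupling constant.

\begin{theo}\label{th:radius}
Among all matrices $B'$ with $|B'|=|B|$, the smallest radius of convergence of
the power series of $\la(\eps B')$ in $\eps$ is attained, and equals $1/\rho_*$.
\end{theo}

\begin{proof}
Scale $B$ so that $\rho_*=1$. By Theorem \ref{th:taylor}, every such radius is at
least $1$.

We claim that $\partial U_0$ contains a critical point $z_*$ of $\rho$.
Otherwise $\{\rho\ge1\}$ would coincide with $\overline{U}_0$ near each point of
$\partial U_0$. The rest of $\{\rho\ge1\}$, which contains $a_1,\ldots,a_n$,
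would then lie at a distance greater than some $\delta>0$ from $U_0$. Every path
in \eqref{rhostar} would cross the compact set $\{\dist(z,U_0)=\delta\}$, on
which $\rho<1$. This contradicts $\rho_*=1$.

Take $B'=B(z_*)$. Since $\rho(z_*)=1$, we have $|B'|=|B|$. Put
$g(\eps)=\la(\eps B')$. Letting $z\to z_*$ in \eqref{section} gives $g(1)=z_*$.
The characteristic equation of $A+\eps B'$ can be written as
\[
 D(r(\eps))=0,\qquad r_i(\eps)=\frac{g(\eps)-a_i}{\eps\,\theta_i(z_*)},\qquad
 r_i(1)=|z_*-a_i| .
\]
If the radius of convergence of $g$ exceeded $1$, we could differentiate at
$\eps=1$ and obtain
\[
 g'(1)\sum_i\frac{\pi_i}{z_*-a_i}=\sum_i\pi_i .
\]
By Lemma \ref{lem:crit}, the left side is zero and the right side is not.
\end{proof}

If all the $a_i$ are real, then $\rho(z)\le\rho(\operatorname{Re}z)$. Projecting
the paths in \eqref{rhostar} onto the real axis gives
\begin{equation}\label{real}
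 \rho_*=\max_{I}\ \min_{x\in I}\rho(x),
\end{equation}
where $I$ runs over the one or two intervals that join $0$ to a neighbouring
$a_j$.

\section{Jacobi matrices}\label{jacobi}
\noindent
The graph of a Jacobi matrix is a path, and it costs nothing more to treat any
tree on $\{0,\ldots,n\}$. Suppose that $b_{ij}=0$ unless $i$ and $j$ are adjacent
in the tree; in particular $b_{ii}=0$. For $i\ge1$, let $i'$ be the neighbour of
$i$ in the direction of $0$. Write $j\preceq i$ if $j\ne0$ lies on the path from
$0$ to $i$, the case $j=i$ included. Following \cite{KS}, we rescale:
\[
 \beta_i=b_{ii'}b_{i'i},\qquad
 v_i=u_i\prod_{j\preceq i}\Bigl(-\frac{b_{jj'}}{a_j}\Bigr),\qquad u_0=1 .
\]
The eigenproblem becomes
\begin{equation}\label{utree}
 \la=-\sum_{c'=0}\frac{\beta_cu_c}{a_c},\qquad
 \Bigl(1-\frac\la{a_i}\Bigr)u_i=u_{i'}+\sum_{c'=i}\frac{\beta_c}{a_ia_c}\,u_c .
\end{equation}
Each $u_i$ is a series in the $\beta$'s with constant term $1$, so its complex
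powers are defined. For $k\in\C^n$ and $p,m\in\Z_{\ge0}^n$ put
\[
 \kappa_i=\sum_{j\succeq i}k_j,\qquad q_i=\sum_{c'=i}p_c,\qquad
 \psi_j=\prod_{i\preceq j}\frac{p_i}{p_i+\kappa_i}.
\]
Put $W=(q_0-1)!\,\bigl(q_0-\sum_jm_j\psi_j\bigr)$ if $q_0\ge1$, and $W=1$ if
$q_0=0$. As usual, $(a)_s=a(a+1)\cdots(a+s-1)$.

\begin{theo}\label{th:tree}
For every integer $l\ge0$ and every $k\in\C^n$,
\begin{equation}\label{tree}
 \la^lu_1^{k_1}\cdots u_n^{k_n}
 =\sum_{\substack{p,m\ge0\\ |m|=q_0-l}}(-1)^{q_0}\,W
 \prod_{i=1}^n\frac{(\kappa_i+p_i)_{q_i+m_i}}{p_i!\,m_i!}\,
 \frac{\beta_i^{p_i}}{a_i^{p_i+q_i+m_i}} .
\end{equation}
Each coefficient, regarded as a rational function of $k$, is a polynomial, and is
to be evaluated as such. If all $\beta_i\ne0$ and condition (c) of Theorem
\ref{th:horn} holds, the series converges absolutely for all $l$ and $k$.
\end{theo}

\begin{proof}
First let all the $k_i$ be positive integers, and apply Theorem \ref{th:series}
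with $k_0=l$. Summing \eqref{adm} over $j\succeq i$ shows that the admissible
pairs are given by
\[
 N_{i'i}=p_i,\qquad N_{ii'}=p_i+\kappa_i,\qquad
 \nu_i=\kappa_i+p_i+q_i\quad(i\ge1),\qquad \nu_0=q_0=l+|m| .
\]

Let $T=(\nu_i\delta_{ij}-N_{ij})_{i,j\ge1}$. The row of a leaf $c$ has the entry
$p_c+\kappa_c$ on the diagonal. Its only other nonzero entry, present when
$c'\ne0$, is $-(p_c+\kappa_c)$ in column $c'$. Add column $c$ to column $c'$ (if
$c'\ne0$) and expand along row $c$. This splits off the factor $p_c+\kappa_c$ and
leaves a matrix of the same form for the tree without $c$. Hence
$\det T=\prod_i(p_i+\kappa_i)$. If $q_0=0$, this is $\Delta$.

If $q_0\ge1$, add $\psi_j$ times row $j$ to row $0$ of $\Delta$, for every
$j\ge1$. With $\psi_0=1$ we have $\psi_j(p_j+\kappa_j)=\psi_{j'}p_j$. So the new
entry in column $j\ge1$ is
\[
 \psi_j\nu_j-\psi_{j'}p_j-\sum_{c'=j}\psi_c(p_c+\kappa_c)
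 =\psi_j(\nu_j-p_j-\kappa_j-q_j)=0 .
\]
The new entry in column $0$ is $q_0-\sum_jm_j\psi_j$. Thus
$\Delta=(q_0-\sum_jm_j\psi_j)\det T$.

Substitute this into \eqref{series} and divide by
$\prod_i(-b_{ii'}/a_i)^{\kappa_i}$. The identities
\[
 (p_i+\kappa_i)\frac{(\nu_i+m_i-1)!}{(p_i+\kappa_i)!}=(\kappa_i+p_i)_{q_i+m_i},
 \qquad \sum_{i\ge1}(p_i+q_i)=2|p|-q_0
\]
then give \eqref{tree}.

The rational function $m_j\psi_j$ is zero unless $m_j\ge1$ and $p_i\ge1$ for all
$i\preceq j$. In that case $q_i+m_i\ge1$ for all $i\preceq j$, so each
denominator $p_i+\kappa_i$ cancels against the first factor of a Pochhammer
symbol. Thus the coefficients on the right of \eqref{tree} are polynomials in
$k$. So are those on the left, by the binomial series. They agree at all positive
integer points, hence identically.

For the convergence, put $s_i=1-u_{i'}/u_i$. By \eqref{utree},
\[
 s_i=\frac\la{a_i}+\sum_{c'=i}\frac{\beta_c}{a_ia_c}\,\frac1{1-s_c},\qquad
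 u^k=\prod_i(1-s_i)^{-\kappa_i}.
\]
Change the sign of the $\beta_c$ with $c'=0$. By \eqref{utree}, $\la$ and the
$u_i$ then have nonnegative coefficients in the $\beta$'s and $1/a$'s. By
induction from the leaves, so do the $s_i$. Under condition (c), the series of
$\la$ and $u_i$ converge absolutely. The identity $u_i=u_{i'}\sum_{t\ge0}s_i^t$
then shows that the sum of the moduli of the terms of $s_i$ is less than $1$. So
the binomial series for $u^k$ converge absolutely.
\end{proof}

The sum \eqref{tree} has $2n-1=2d-3$ free indices, wherever the index $0$ lies in
the tree. It covers all the Laurent monomials in the eigenvector components
treated in \cite{KS}. At $k=0$, every term with $p_i=0<q_i+m_i$ for some $i$
vanishes. In the other terms $\psi_j=1$ whenever $m_j>0$. So for $l\ge1$ the
coefficients are pure products:
\begin{equation}\label{treeeig}
 \la^l=l\sum_{\substack{p,m\ge0\\ |m|=q_0-l}}(-1)^{q_0}(q_0-1)!
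 \prod_{i=1}^n\frac{(p_i)_{q_i+m_i}}{p_i!\,m_i!}\,
 \frac{\beta_i^{p_i}}{a_i^{p_i+q_i+m_i}} .
\end{equation}

The convergence criteria also simplify. If all $\beta_i\ne0$, then $|B|$ is
diagonally similar to the symmetric matrix $G$ with entries
$G_{ii'}=G_{i'i}=|\beta_i|^{1/2}$. Hence $\rho(z)\le1$ exactly when
$\diag(|z-a_i|)-G$ is positive semidefinite. Likewise, by the Perron--Frobenius
theorem, condition (c) of Theorem \ref{th:horn} holds exactly when
$\diag(\mu,|a_1|-\mu,\ldots,|a_n|-\mu)-G$ is positive semidefinite for some real
$\mu$.

\begin{prop}\label{pr:pi}
Let $M$ be a Jacobi matrix with real diagonal $\alpha_1,\ldots,\alpha_d$, such
that $\alpha_{j+1}-\alpha_j\ge1$ and $|M_{j,j+1}M_{j+1,j}|\le b^2$ for all $j$.
If $b\le\pi/8$, the Taylor series of all its eigenvalues and eigenvectors in the
off-diagonal entries converge absolutely. No constant larger than $\pi/8$ has
this property for all $d$.
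\end{prop}

\begin{proof}
Put $\omega_j=J_{|j-1/2|}(\pi/4)$ for $j\in\Z$, where $J_\nu$ is the Bessel
function. These numbers are positive, decay faster than exponentially, and
satisfy $\omega_j=\omega_{1-j}$. We have $J_{-1/2}(\pi/4)=J_{1/2}(\pi/4)$, since
$\cos(\pi/4)=\sin(\pi/4)$. So the recurrence
$J_{\nu-1}(x)+J_{\nu+1}(x)=2\nu J_\nu(x)/x$ gives
\begin{equation}\label{bessel}
 |j-\tfrac12|\,\omega_j=\frac\pi8(\omega_{j-1}+\omega_{j+1}),\qquad j\in\Z .
\end{equation}

Let $b\le\pi/8$. Increasing the moduli of the entries if necessary, we may assume
that all the nonzero entries of $G$ equal $\pi/8$ and that $M$ is irreducible. At
the midpoint $x$ of $(\alpha_s,\alpha_{s+1})$ we have
$|x-\alpha_{s+j}|\ge|j-\frac12|$. By \eqref{bessel}, the positive vector
$w_{s+j}=\omega_j$ satisfies $Gw\le\diag(|x-\alpha_i|)w$. Hence $\rho(x)\le1$.
This holds in every gap, so \eqref{real} and Theorem \ref{th:taylor} give
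convergence.

Let $b>\pi/8$. Take $d=2s$, $\alpha_j=j$, and all entries next to the diagonal
equal to $b$. For the same vector $w$, the value of the quadratic form
\[
 \sum_i|x-i|\,w_i^2-2b\sum_iw_iw_{i+1}
\]
does not depend on $x\in(s,s+1)$, because $\omega_j=\omega_{1-j}$. By
\eqref{bessel}, as $s\to\infty$ it tends to
$2(\pi/8-b)\sum_j\omega_j\omega_{j+1}<0$. So for large $s$ we have $\rho>1$ on
the whole interval, and $\rho_*>1$ for the $s$th eigenvalue.
\end{proof}

For symmetric matrices of this class, Kato's condition gives the constant $1/4$,
compared with $\pi/8=0.3926\ldots$

Finally we consider the series $\Phi$ itself, with its $3d-5$ variables
independent. For the rest of this section we use the notation of \cite{KS}. There
$d=r+\tilde r+1$ with $r,\tilde r\ge1$, and
$\xi=(x,y,z,\tilde x,\tilde y,\tilde z)$ are the parameters of the system
\begin{equation}\label{KSsys}
 u_i=u_{i-1}-x_{i-1}u_1u_i-y_{i-1}\tilde u_1u_i+z_{i-1}u_{i+1},\qquad i=1,\ldots,r,
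\end{equation}
with $u_0=1$ and $z_{r-1}=0$. Every formula is accompanied by its mirror image,
in which letters with and without a tilde are exchanged. For positive integers
$\mu_j,\tilde\mu_j$,
\[
 \Phi=\sum(-x)^m(-y)^nz^p(-\tilde x)^{\tilde m}(-\tilde y)^{\tilde n}
 \tilde z^{\tilde p}\;C\tilde C,\qquad
 C=\prod_{j=0}^{r-1}\frac{(\mu_j+p_{j-1})_{m_j+n_j+p_j}}{m_j!\,n_j!\,p_j!}.
\]
The sum is over nonnegative multi-indices, with $p_{-1}=|m|+|\tilde n|$ and
$p_{r-1}=0$. We need one consequence of \cite[Proposition 4.1]{KS}. For the
formal solution of \eqref{KSsys}, the product $u_r\tilde u_{\tilde r}$ is a
finite linear combination of monomials in $\xi$ times series $\Phi$ with positive
integer parameters.

\begin{prop}\label{pr:Phi}
A point $\xi$ lies in the interior of the set of absolute convergence of $\Phi$
if and only if the inequalities
\begin{equation}\label{KSineq}
 u_i>u_{i-1}+|x_{i-1}|u_1u_i+|y_{i-1}|\tilde u_1u_i+|z_{i-1}|u_{i+1},
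 \qquad i=1,\ldots,r,
\end{equation}
and their mirror images have a positive solution with $u_0=\tilde u_0=1$.
\end{prop}

\begin{proof}
Suppose that \eqref{KSineq} is solvable. This is an open condition, so it
suffices to prove absolute convergence at $\xi$. We may also enlarge the moduli
slightly and assume that all the variables are nonzero. Put
\[
 s_j=|x_j|u_1,\qquad t_j=|y_j|\tilde u_1,\qquad
 w_j=|z_j|\frac{u_{j+2}}{u_j},\qquad g_j=\frac{1+w_j}{1-s_j-t_j},
\]
with $w_{r-1}=0$. By \eqref{KSineq}, $s_j+t_j<1$ and $g_ju_j/u_{j+1}<1$.

The $j$th factor of $C$ is the coefficient of $s^{m_j}t^{n_j}w^{p_j}$ in
$(1+w)^{c-1}(1-s-t)^{-c}$, where $c=\mu_j+p_{j-1}+p_j$. This series has
nonnegative coefficients, so the factor is at most
$g_j^c\,s_j^{-m_j}t_j^{-n_j}w_j^{-p_j}$. Multiplying these bounds, we see that
the modulus of the general term of $\Phi$ is at most a constant times
\[
 \prod_{j=0}^{r-1}\Bigl(\frac{g_ju_j}{u_{j+1}}\Bigr)^{p_{j-1}+p_j}\
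 \prod_{j=0}^{\tilde r-1}
 \Bigl(\frac{\tilde g_j\tilde u_j}{\tilde u_{j+1}}\Bigr)^{\tilde p_{j-1}+\tilde p_j}.
\]
The exponents add up to at least the total degree of the term, so the series
converges absolutely.

Conversely, let $\xi$ be an interior point. Raising $\mu_j$ by one multiplies a
coefficient by a number between $1$ and $1+m_j+n_j+p_j$. So the interior does not
depend on the parameters. Therefore the series of $u_r\tilde u_{\tilde r}$
converges absolutely at some point $\xi'$ all of whose coordinates have strictly
larger moduli than those of $\xi$. By \eqref{KSsys}, the series $u_i$ and
$\tilde u_i$ have nonnegative coefficients in
$(-x,-y,z,-\tilde x,-\tilde y,\tilde z)$, and constant term $1$. These
coefficients are nondecreasing in $i$. Hence the sums of the moduli of their
terms at $\xi'$ are all finite. These sums satisfy \eqref{KSineq} with equality
at $\xi'$, and so satisfy it strictly at $\xi$.
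\end{proof}

For a corner eigenvalue ($\tilde r=0$), the same statement and proof apply with
$y$ and all tilded quantities omitted.

\section{Examples}\label{examples}
\noindent
{\bf 7.1} {\em Order two.} For $d=2$ and zero diagonal in $B$, formula
\eqref{treeeig} gives
\[
 \la=\sum_{p\ge1}(-1)^p\frac{(2p-2)!}{p!\,(p-1)!}\,\frac{\beta_1^p}{a_1^{2p-1}}
 =\frac{a_1}2\Bigl(1-\sqrt{1+4\beta_1/a_1^2}\Bigr).
\]
Both convergence criteria reduce to $|\beta_1|\le|a_1|^2/4$.

\medskip\noindent
{\bf 7.2} {\em Jacobi matrix of order three, middle eigenvalue.} Here $1'=2'=0$.
In \cite{KS} each monomial is a combination of five series in four variables.
Formula \eqref{treeeig} is one triple series:
\[
 \la=\sum_{m_1+m_2=p_1+p_2-1}(-1)^{p_1+p_2}(p_1+p_2-1)!
 \prod_{i=1}^2\frac{(p_i)_{m_i}}{p_i!\,m_i!}\,\frac{\beta_i^{p_i}}{a_i^{p_i+m_i}} .
\]
Take $a_1=1$, $a_2=-1$ and $|\beta_1|=|\beta_2|=\beta$. This series converges
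absolutely if and only if $2\beta\le\mu(1-\mu)$ for some $\mu\in(0,1)$, that is,
$\beta\le1/8$. The Taylor series converges absolutely if and only if
$2\beta\le x(1-x^2)$ for some $x\in(0,1)$, that is, $\beta\le1/(3\sqrt3)$. So the
two domains can differ. As a check, for $\beta_2=-\beta_1=\beta$ the
characteristic equation is $\la^3-\la+2\beta=0$, which has a double root at
$\beta=1/(3\sqrt3)$.

\medskip\noindent
{\bf 7.3} {\em A full matrix.} Let $|b_{ij}|=b$ for all $i,j$. Then $H(z)$ has
rank one, and $\rho(z)=b\sum_i|z-a_i|^{-1}$. Let $d=2s$, and let the diagonal of
$A$ consist of consecutive integers. At the midpoints of the gaps, $\rho$ is
largest in the central gap. By convexity and symmetry, its minimum over that gap
is at the midpoint. By \eqref{real}, the Taylor series of all the eigenvalues
converge absolutely if and only if
\[
 4b\Bigl(1+\frac13+\cdots+\frac1{d-1}\Bigr)\le1 .
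\]
The exact threshold is thus asymptotic to $1/(2\log d)$. Kato's condition,
applied to all matrices with these moduli, gives $b<1/(2d)$.

\section{Discussion}\label{discussion}
\noindent
The expansion of an eigenpair about a diagonal matrix is a single hypergeometric
series for every pattern of nonzero entries. Its convergence, and that of the
Taylor series, is decided by inequalities for nonnegative matrices of order $d$,
with no need to compute a discriminant. By Theorem \ref{th:radius}, no
convergence bound for the eigenvalue that uses only $A$ and the moduli of the
entries of $B$ can improve on $1/\rho_*$.

For a matrix with prescribed phases, the radius of convergence in one coupling
constant can exceed $1/\rho_*$, and we do not determine it. Theorems
\ref{th:series}, \ref{th:horn} and \ref{th:tree} use only that $a_i\ne0$ for
$i\ge1$. Lemma \ref{lem:crit} uses that all the $a_i$ are distinct, and we do not
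know whether the boundary case of Theorem \ref{th:taylor} holds without this
assumption. Degenerate unperturbed eigenvalues, infinite matrices and
multiparameter spectral problems are natural next cases.

\end{document}
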